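\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\calW}{\mathcal W}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfp}{\mathsf p}
\newcommand{\dFR}{\mathsf d_{\mathrm{FR}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
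\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\DIV}{div}

\begin{document}

\title{Geodesics in the Kalman--Wasserstein geometry\\ and the Fisher--Rao distance between Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kalman--Wasserstein, or covariance-modulated, transport distance is the geometry behind ensemble Kalman samplers. Its geodesics were known to exist only for marginals that are close or symmetric, because second moment may escape to infinity along a minimizing sequence. By a reduction to Gaussian measures, we prove that geodesics exist between any two measures with finite, nondegenerate covariance. We also show that every geodesic is governed by a finite system of ordinary differential equations and, for an absolutely continuous initial measure, by a Brenier map composed with a linear map.

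Between Gaussians this distance is a rescaled Fisher--Rao distance, for which a closed formula has been sought since the 1980s. We prove that there is none. In every dimension $d\ge2$, the Fisher--Rao distance cannot be expressed on any open set through algebraic functions, exponentials, logarithms and quadratures. Moreover, its minimizing geodesics are not always unique.

\medskip\noindent
\emph{MSC (2020) Subject Classifications:} Primary: 49Q22, 53B12. Secondary: 53C22, 12H05.
\end{abstract}

\tableofcontents

\section{Introduction}

A sampling algorithm that is preconditioned with the covariance of its current ensemble is insensitive to affine changes of variables. The standard example is the ensemble Kalman sampler \cite{GHLS,GNR}. For a target measure $\pi$, its mean-field equation is
\[
\dot\rho=-\mathbb K(\rho)\log\frac{\rho}{\pi}\quad\text{with}\quad
\mathbb K(\rho)\xi=-\DIV\big(\rho\,\Sigma(\rho)\nabla\xi\big),
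\]
where $\Sigma(\rho)$ is the covariance matrix of $\rho$. This is the gradient flow of the relative entropy for the Onsager operator $\mathbb K$. For recent work on the long-time behavior of this equation and of its particle system, see \cite{EF,TC}. Our subject is the distance that $\mathbb K$ generates.

\paragraph{The Kalman--Wasserstein distance}
Let $\mathcal P_{2,+}$ be the set of probability measures on $\R^d$ with finite second moment and positive definite covariance. For $\mu_0,\mu_1\in\mathcal P_{2,+}$, Burger, Erbar, Hoffmann, Matthes and Schlichting \cite{BEHMS} study
\begin{equation}\label{eq:W}
\calW(\mu_0,\mu_1)^2=\inf\Big\{\frac12\int_0^1\!\!\int_{\R^d}V_t\cdot\Sigma(\mu_t)^{-1}V_t\,\dd\mu_t\,\dd t\ :\ \dot\mu_t+\DIV(\mu_tV_t)=0\Big\}.
\end{equation}
The infimum runs over weakly continuous curves of measures with finite second moment from $\mu_0$ to $\mu_1$. We call \eqref{eq:W} the \emph{modulated problem}. In the \emph{constrained problem}, all $\mu_t$, including the endpoints, must have mean $0$ and covariance $I$. In both cases a minimizer is called a \emph{geodesic}.

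If only the trace of the covariance is constrained, Carlen and Gangbo \cite{CG} showed that geodesics are rescaled Wasserstein geodesics. This fails for the full covariance. In \cite{BEHMS}, geodesics are constructed for marginals that are sufficiently close or symmetric, and the general case is left open. The obstacle is that the action and the constraint are both quadratic, so a bound on the action does not make the second moments tight.

\paragraph{The Fisher--Rao distance}
Write $\sfG(\Sigma,m)$ for the Gaussian with covariance $\Sigma$ and mean $m$. On Gaussians, $\calW$ is a rescaling of Rao's distance $\dFR$ \cite{Rao}, which belongs to the Riemannian metric
\begin{equation}\label{eq:FR}
\dd s_{\mathrm{FR}}^2=\dd m\cdot\Sigma^{-1}\dd m+\tfrac12\tr\big[(\Sigma^{-1}\dd\Sigma)^2\big].
\end{equation}
Formulas for $\dFR$ are known for $d=1$ and on several lower-dimensional families, such as equal means \cite{AM,PSC}. Skovgaard \cite{Sko} computed the curvature, which takes both signs for $d\geq2$. The initial value problem for geodesics was solved in \cite{Eri,CO}, and Kobayashi \cite{Kob} explained the solution by a Riemannian submersion. Whether $\dFR$ has a closed form in general has remained open, and approximations are used instead; see \cite{PSC,Nie,MMPC}.

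\paragraph{Reduction to Gaussians}
A related reduction is due to Liero, Mielke, Tse and Zhu \cite{LMTZ}. They observe that the Hellinger--Kantorovich Onsager operator maps quadratic polynomials to tangent vectors of the Gaussian manifold. A gradient flow of measures thereby reduces to an ODE for the Gaussian parameters, which they analyze through the eigenvalues of a normalized matrix. We use an analogous reduction for geodesics with Gaussian data. For arbitrary data, the action in \eqref{eq:W} sees a random path only through its means and covariances, and any means and covariances are realized by a Gaussian path.

\paragraph{Overview of the paper}
In Section~\ref{se:Red}, we write both problems in terms of random paths and compute the reduced Onsager operator.

In Section~\ref{se:Gen}, we prove that \emph{geodesics always exist} (Theorem~\ref{th:Exist}). The second moment that may be lost in the limit is restored by adding an independent Gaussian process. We then show that particles follow a linear ODE, and that their endpoints satisfy
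\[
X_1=M^{-1}\nabla\varphi(X_0),\qquad\varphi\text{ convex},\quad M\in\mathrm{GL}(d),
\]
when $\mu_0$ is absolutely continuous (Theorem~\ref{th:Struct}). For such $\mu_0$, the constrained geodesic is unique.

In Section~\ref{se:Gauss}, we express $\dFR$ as a minimum over skew-symmetric matrices. We deduce that for $d\ge2$ there are two Gaussians joined by \emph{two different minimizing geodesics} (Theorem~\ref{th:NonUnique}).

In Section~\ref{se:Closed}, we prove that for $d\ge2$ the distance $\dFR$ has \emph{no closed form on any open set} (Theorem~\ref{th:NoClosed}). The last step follows Rosenlicht's method for transcendental equations \cite{Ros69,Ros76}, which was applied to Lambert's function in \cite{BCDJ}.

To our knowledge, these four theorems are new. Propositions~\ref{pr:Red} and~\ref{pr:Formula} are essentially known, and we include their short proofs.

\section{Reduction to second moments}\label{se:Red}

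\subsection{Working with random paths}

Let $\sfH=H^1(0,1;\R^d)$. A \emph{process} is an element $X\in L^2(\Omega;\sfH)$, on any probability space $\Omega$. With $a\otimes b=ab^\top$, we set
\[
m_t=\E X_t,\qquad\Sigma_t=\Cov X_t,\qquad\Gamma_t=\E[\dot X_t\otimes\dot X_t],\qquad
\calA(X)=\frac12\int_0^1\tr(\Sigma_t^{-1}\Gamma_t)\,\dd t.
\]
A process is \emph{admissible} if $X_0\sim\mu_0$, $X_1\sim\mu_1$ and $\Sigma_t>0$ for all $t$. For the constrained problem we also require $m\equiv0$ and $\Sigma\equiv I$. It is \emph{optimal} if it minimizes $\calA$ among admissible processes.

\begin{lemma}[Lagrangian form]\label{le:Lag}
In both problems, the infimum is finite and equals the infimum of $\calA$ over admissible processes. The geodesics are exactly the curves of time marginals of optimal processes. Every admissible process satisfies
\begin{equation}\label{eq:Apriori}
e^{-2\sqrt{2\calA(X)}}\,\Sigma_0\le\Sigma_t\le e^{2\sqrt{2\calA(X)}}\,\Sigma_0 .
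\end{equation}
\end{lemma}

\begin{proof}
Along a curve of finite action, $\Sigma(\mu_t)$ stays between two positive multiples of $\Sigma(\mu_0)$, by the a priori estimate of \cite{BEHMS}. Hence $V\in L^2(\dd\mu_t\,\dd t)$. The superposition principle \cite[Thm.\,8.2.1]{AGS} gives a process with $X_t\sim\mu_t$ and $\dot X_t=V_t(X_t)$, which has the same action.

Conversely, the marginals of an admissible process solve the continuity equation with $V_t(x)=\E[\dot X_t\,|\,X_t=x]$. By Jensen's inequality their action is at most $\calA(X)$. The process $\cos(\frac\pi2t)X_0+\sin(\frac\pi2t)X_1$, with $X_0$ and $X_1$ independent, is admissible in both problems. So the infimum is finite.

Finally, let $v\in\R^d$. We have $|v\cdot\dot\Sigma v|\le2(v\cdot\Sigma v)^{1/2}(v\cdot\Gamma v)^{1/2}$ and $\Gamma\le\tr(\Sigma^{-1}\Gamma)\Sigma$. Thus $|\frac{\dd}{\dd t}\log(v\cdot\Sigma v)|\le2\tr(\Sigma^{-1}\Gamma)^{1/2}$ for $v\neq0$, and integration gives \eqref{eq:Apriori}.
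\end{proof}

\subsection{The reduced Onsager operator}

As in \cite[Sec.\,3.2]{LMTZ}, we test with a quadratic polynomial $\xi(x)=(x-m)\cdot S(x-m)+b\cdot(x-m)$, where $S$ is symmetric. For any process,
\begin{equation}\label{eq:Quad}
\E[\nabla\xi(X)\cdot\dot X]=\tr(S\dot\Sigma)+b\cdot\dot m,\qquad
\E[\nabla\xi(X)\cdot\Sigma\nabla\xi(X)]=4\tr(S\Sigma S\Sigma)+b\cdot\Sigma b .
\end{equation}
The reduced Onsager operator is therefore $(S,b)\mapsto(4\Sigma S\Sigma,\Sigma b)$. The spherical Hellinger operator of \cite{LMTZ}, whose inverse is \eqref{eq:FR}, is $(S,b)\mapsto(2\Sigma S\Sigma,\Sigma b)$. The two agree after a rescaling, which recovers the moment problem of \cite{BEHMS}.

\begin{proposition}[Gaussian endpoints]\label{pr:Red}
We have
\[
\calW\big(\sfG(\Sigma_0,m_0),\sfG(\Sigma_1,m_1)\big)=\tfrac12\,\dFR\big((\Sigma_0,\sqrt2\,m_0),(\Sigma_1,\sqrt2\,m_1)\big).
\]
If $(\Sigma_t,\sqrt2\,m_t)$ is a minimizing geodesic for $\dFR$, then $\sfG(\Sigma_t,m_t)$ is a geodesic for $\calW$.
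\end{proposition}

\begin{proof}
Apply the Cauchy--Schwarz inequality in \eqref{eq:Quad} and optimize over $(S,b)$. This gives
\[
\tr(\Sigma^{-1}\Gamma)\ge\dot m\cdot\Sigma^{-1}\dot m+\tfrac14\tr\big[(\Sigma^{-1}\dot\Sigma)^2\big].
\]
For a given smooth curve $(\Sigma_t,m_t)$, equality holds for the solution of $\dot X=\dot m+\frac12\dot\Sigma\Sigma^{-1}(X-m)$ with $X_0\sim\sfG(\Sigma_0,m_0)$. This solution has law $\sfG(\Sigma_t,m_t)$. Now integrate in time and compare with \eqref{eq:FR}.
\end{proof}

\section{Geodesics between general measures}\label{se:Gen}

\subsection{Existence}

\begin{theorem}[Existence of geodesics]\label{th:Exist}
The modulated problem has a geodesic for all $\mu_0,\mu_1\in\mathcal P_{2,+}$. The constrained problem has a geodesic for all $\mu_0,\mu_1$ with mean $0$ and covariance $I$.
\end{theorem}

\begin{proof}
We treat both problems at once. Let $X^n$ be admissible with $\calA(X^n)\to a:=\inf\calA$.

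\emph{Step 1: Compactness.} By \eqref{eq:Apriori}, the matrices $\Sigma^n_t$ are bounded above and below, uniformly in $n$ and $t$. Hence $\sup_n\E\|X^n\|_\sfH^2<\infty$. Closed balls of $\sfH$ are compact in $C([0,1];\R^d)$. So, along a subsequence, $X^n$ converges in law on that space to a process $X$. The means $m^n_t$ converge to $m_t=\E X_t$, because second moments are bounded.

The kernels $C^n(s,t)=\Cov(X^n_s,X^n_t)$ are uniformly bounded and uniformly $\frac12$-H\"older. We may thus assume that they converge uniformly to a kernel $C$. Put $\Sigma_t=C(t,t)>0$. At this stage, $\Sigma_t$ could be larger than $\Cov X_t$.

\emph{Step 2: Gaussian compensation.} Let $D(s,t)=C(s,t)-\Cov(X_s,X_t)$. For any times $t_i$ and vectors $v_i$, Fatou's lemma gives
\[
\operatorname{Var}\Big(\sum_iv_i\cdot X_{t_i}\Big)\le\lim_n\operatorname{Var}\Big(\sum_iv_i\cdot X^n_{t_i}\Big).
\]
So $D$ is a positive semidefinite kernel. The endpoint laws are fixed, hence $D(0,0)=D(1,1)=0$.

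Let $(Y_t)_{t\in[0,1]}$ be a centered Gaussian family with covariance $D$, independent of $X$, and set
\begin{equation}\label{eq:Z}
Z_t=X_t+Y_t .
\end{equation}
Then $Z$ has mean $m$ and covariance kernel $C$. Also $Y_0=Y_1=0$, so $Z_0\sim\mu_0$ and $Z_1\sim\mu_1$. In the constrained problem, $m\equiv0$ and $\Sigma\equiv I$.

\emph{Step 3: Lower semicontinuity.} Let $Z^{(k)}$ be the piecewise linear interpolant of $Z$ on the uniform partition of $[0,1]$ into $k$ intervals. Let $\bar\Sigma$ be the piecewise constant interpolant of $\Sigma$ on the same partition. The quantity
\[
a_k=\frac12\,\E\int_0^1\dot Z^{(k)}\cdot\bar\Sigma^{-1}\dot Z^{(k)}\,\dd t
\]
depends only on $m$ and $C$ at the nodes. It is therefore the limit of the same quantity for the interpolants of $X^n$. By Jensen's inequality and the uniform convergence of $\Sigma^n$,
\[
a_k\le\liminf_n\frac12\,\E\int_0^1\dot X^n\cdot\bar\Sigma^{-1}\dot X^n\,\dd t\le(1+\varepsilon_k)\,a,
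\]
where $\varepsilon_k\to0$ because $\Sigma$ is uniformly continuous.

It follows that $Z^{(k)}$ is bounded in $L^2(\Omega;\sfH)$. Since $m$ and $C$ are continuous, $Z^{(k)}_t\to Z_t$ in $L^2(\Omega)$ for each $t$. Any weak limit point is thus a version of $Z$ in $L^2(\Omega;\sfH)$. As $\bar\Sigma\to\Sigma$ uniformly, weak lower semicontinuity gives $\calA(Z)\le a$. So $Z$ is optimal, and Lemma~\ref{le:Lag} finishes the proof.
\end{proof}

\subsection{ODE system and transport maps}

We now linearize the action at an optimal process by mixing laws of paths, as is done for congested transport in \cite{CJS}. The resulting Lagrangian is quadratic. The main point is that it has no conjugate point at the final time.

\begin{theorem}[Structure of geodesics]\label{th:Struct}
Let $X$ be an optimal process for either problem, and let $N=\Sigma^{-1}\Gamma\Sigma^{-1}$.
\begin{enumerate}
\item[(i)] Almost surely, $X$ and $P=\Sigma^{-1}\dot X$ solve
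\begin{equation}\label{eq:Ham}
\dot X=\Sigma P,\qquad\dot P=-N(X-m).
\end{equation}
\item[(ii)] There is a deterministic affine map $\chi:\R^{2d}\to\sfH$ with $X=\chi(X_0,X_1)$.
\item[(iii)] There is $M\in\mathrm{GL}(d)$ such that the law of $(X_0,X_1)$ maximizes $\E[X_0\cdot MX_1]$ among all couplings of $\mu_0$ and $\mu_1$. If $\mu_0$ is absolutely continuous, then $X_1=M^{-1}\nabla\varphi(X_0)$ for a convex function $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, $m$, $\Sigma$, $\Gamma$ and $N$ belong to $X$, and $N$ is integrable in time. For $x\in\sfH$ define
\[
\calL(x)=\frac12\int_0^1\big[\dot x\cdot\Sigma^{-1}\dot x-(x-m)\cdot N(x-m)\big]\dd t .
\]

\emph{Step 1: Linearization.} We claim that
\begin{equation}\label{eq:Lin}
\E\calL(X')\ge\E\calL(X)\quad\text{for every process $X'$ with }X_0'\sim\mu_0,\ X_1'\sim\mu_1 .
\end{equation}
Denote the moments of $X'$ by $m'$ and $\Gamma'$, and put $\Delta=\E[(X'-m)\otimes(X'-m)]-\Sigma$. Both $m'-m$ and $\Delta$ lie in $H^1$ and vanish at $t=0,1$. Let $X^\varepsilon$ have the law of $X'$ with probability $\varepsilon$, and the law of $X$ otherwise. Then
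\[
m^\varepsilon=m+\varepsilon(m'-m),\qquad
\Sigma^\varepsilon=\Sigma+\varepsilon\Delta+O(\varepsilon^2),\qquad
\Gamma^\varepsilon=\Gamma+\varepsilon(\Gamma'-\Gamma),
\]
with the error measured in $H^1$. In the modulated problem $X^\varepsilon$ is admissible for small $\varepsilon>0$, and the derivative of its action at $\varepsilon=0$ is
\begin{equation}\label{eq:Der}
\frac12\int_0^1\tr\big[\Sigma^{-1}(\Gamma'-\Gamma)-N\Delta\big]\dd t=\E\calL(X')-\E\calL(X).
\end{equation}
In the constrained problem we use instead the admissible process
\[
(\Sigma^\varepsilon)^{-1/2}(X^\varepsilon-m^\varepsilon)=X^\varepsilon-\varepsilon\big(\tfrac12\Delta X^\varepsilon+m'\big)+O(\varepsilon^2).
\]
The derivative of its action is
\[
\frac12\int_0^1\tr(\Gamma'-\Gamma)\,\dd t-\int_0^1\E\Big[\dot X\cdot\big(\tfrac12\dot\Delta X+\tfrac12\Delta\dot X+\dot m'\big)\Big]\dd t .
\]
Here $\E\dot X=0$ and $\E[\dot X\cdot\dot\Delta X]=\frac12\tr(\dot\Delta\dot\Sigma)=0$. Since $\Sigma=I$ and $N=\Gamma$, we obtain \eqref{eq:Der} again. In both cases, optimality of $X$ gives \eqref{eq:Lin}.

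\emph{Step 2: No conjugate point.} For $y\in H_0^1(0,1;\R^d)$ let
\[
Q(y)=\int_0^1\big[\dot y\cdot\Sigma^{-1}\dot y-y\cdot Ny\big]\dd t.
\]
Taking $X'=X\pm y$ in \eqref{eq:Lin}, with an independent fair sign, shows $Q\ge0$.

Suppose that $Q(y)=0$ for some $y\ne0$. Then $y$ minimizes $Q$, so $y$ and $p=\Sigma^{-1}\dot y$ solve
\begin{equation}\label{eq:Jacobi}
\dot y=\Sigma p,\qquad\dot p=-Ny .
\end{equation}
Since $y(1)=0$ and $y\neq0$, uniqueness for \eqref{eq:Jacobi} gives $p(1)\ne0$. An integration by parts yields
\[
\calL(x+sy)=\calL(x)+s\,\ell(x),\qquad\ell(x)=p(1)\cdot x(1)-p(0)\cdot x(0)+\text{const}.
\]
Choose $X'$ with independent endpoints. Then $\E\ell(X')^2\ge p(1)\cdot\Sigma(\mu_1)p(1)>0$. The process $X'-s\ell(X')y$ has the same endpoints as $X'$, and
\[
\E\calL\big(X'-s\ell(X')y\big)=\E\calL(X')-s\,\E\ell(X')^2\to-\infty\quad\text{as }s\to\infty.
\]
This contradicts \eqref{eq:Lin}. Hence $Q(y)>0$ for all $y\ne0$.

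\emph{Step 3: Conclusion.} A solution of \eqref{eq:Jacobi} with $y(0)=y(1)=0$ has $Q(y)=0$, so it vanishes. Thus the linear map $p(0)\mapsto y(1)$, defined on solutions with $y(0)=0$, is invertible. Call its inverse $M$. By shooting, \eqref{eq:Ham} has exactly one solution $\chi(x_0,x_1)$ with endpoints $x_0$ and $x_1$, and $\chi$ is affine.

For $y\in H^1_0$ we have $\calL(\chi+y)=\calL(\chi)+\frac12Q(y)$. Taking $X'=\chi(X_0,X_1)$ in \eqref{eq:Lin} therefore forces $X=\chi(X_0,X_1)$. This proves (i) and (ii).

By \eqref{eq:Lin}, the law of $(X_0,X_1)$ is an optimal coupling for the quadratic cost $c=\calL\circ\chi$. The gradient $\nabla_{x_0}c$ is minus the initial momentum of $\chi(x_0,x_1)$. That momentum equals $Mx_1$ plus an affine function of $x_0$. Hence
\[
c(x_0,x_1)=-x_0\cdot Mx_1+f_0(x_0)+f_1(x_1)
\]
with quadratic polynomials $f_0,f_1$. This is the first claim of (iii). The second is Brenier's theorem \cite{Bre} for the laws of $X_0$ and $MX_1$.
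\end{proof}

\begin{remark}[Closed ODE system]
Let $b=\E P$ and $R=\E[(X-m)\otimes P]$, and note that $N=\E[P\otimes P]$. Then \eqref{eq:Ham} gives
\[
\dot m=\Sigma b,\quad\dot b=0,\quad\dot\Sigma=\Sigma R^\top+R\Sigma,\quad\dot R=-\Sigma\,b\otimes b,\quad\dot N=-NR-R^\top N .
\]
So the coefficients in \eqref{eq:Ham} solve the same finite system for all marginals, Gaussian or not. Since Brenier maps between Gaussians are affine, every geodesic with Gaussian endpoints consists of Gaussians.
\end{remark}

\subsection{Compactness and uniqueness}

\begin{corollary}
\begin{enumerate}
\item[(a)] In both problems, every minimizing sequence of curves has a subsequence that converges to a geodesic in the $2$-Wasserstein distance, for every $t$.
\item[(b)] If $\mu_0$ is absolutely continuous, the constrained geodesic is unique.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Theorem~\ref{th:Struct}(ii) to the process $Z$ from \eqref{eq:Z}. It gives $Y=\chi(X_0,X_1)-X$, so $Y$ is a function of $X$. But $Y$ is centered and independent of $X$, hence $Y=0$. Thus the marginals of $X^n$ converge to those of $Z$ weakly and with their second moments.

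(b) In the constrained problem, the action and the constraints are linear in the law of the path. The average of two optimal laws is therefore optimal. By Theorem~\ref{th:Struct}, under this average the path is a function of $X_0$. Both laws are then the image of $\mu_0$ under that function.
\end{proof}

\section{Geodesics between Gaussians}\label{se:Gauss}

By Proposition~\ref{pr:Red}, we may now work with $\dFR$. The metric \eqref{eq:FR} is invariant under affine maps of $\R^d$, which act transitively on Gaussians. It is therefore complete, and we can fix one endpoint at $\sfp_0=(I,0)$.

\subsection{A variational formula}

We use the construction of \cite{Eri,Kob}. Consider the positive definite matrices $T$ of size $2d+1$ with the metric $\tr[(T^{-1}\dd T)^2]$. The unique geodesic from $I$ to $T$ is $e^{s\log T}$, and its squared length is $\tr[(\log T)^2]$; see \cite[Ch.\,6]{Bha}. Let
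\[
J=\begin{pmatrix}0&0&I\\0&1&0\\I&0&0\end{pmatrix},\qquad\mathscr S=\{T>0:\ JT^{-1}J=T\}.
\]
For $T\in\mathscr S$, the matrix $\log T$ anticommutes with $J$. So the geodesic from $I$ to $T$ stays in $\mathscr S$.

The block factorization $T=U\Lambda U^\top$, with $U$ upper unitriangular and $\Lambda$ block diagonal, is unique. Hence $T\in\mathscr S$ if and only if $UJU^\top=J$ and $J\Lambda^{-1}J=\Lambda$. This means that
\[
\Lambda=\diag(\Sigma,1,\Sigma^{-1}),\qquad
U=\begin{pmatrix}I&m&-\frac12m\otimes m-2\Xi\\0&1&-m^\top\\0&0&I\end{pmatrix},
\]
with $\Sigma>0$, $m\in\R^d$ and $\Xi$ skew-symmetric. The natural parameters of $\sfG(\Sigma,m)$ are linear in $T$:
\[
\pr T:=(T_{33},-T_{32})=(\Sigma^{-1},\Sigma^{-1}m).
\]

The matrix $\omega=U^{-1}\dd U$ has the nonzero blocks
\[
\omega_{12}=\dd m,\qquad\omega_{23}=-\dd m^\top,\qquad
\omega_{13}=\zeta:=\tfrac12(m\otimes\dd m-\dd m\otimes m)-2\,\dd\Xi.
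\]
Moreover,
\begin{equation}\label{eq:Conj}
T^{-1}\dd T=U^{-\top}\big(\Lambda^{-1}\dd\Lambda+\Lambda^{-1}\omega\Lambda+\omega^\top\big)U^\top .
\end{equation}
Squaring and taking the trace gives
\begin{equation}\label{eq:Subm}
\tr[(T^{-1}\dd T)^2]=4\,\dd s_{\mathrm{FR}}^2+2\tr(\Sigma^{-1}\zeta\Sigma^{-1}\zeta^\top).
\end{equation}
A curve in $\mathscr S$ is called \emph{horizontal} if $\zeta=0$ along it.

\begin{proposition}[Formula for $\dFR$]\label{pr:Formula}
For skew-symmetric $\Xi$, let
\[
K_\Xi=\Big(\tfrac12(I+\Sigma)+\tfrac14m\otimes m+\Xi\Big)\Sigma^{-1/2}.
\]
The singular values $s_i(K_\Xi)$ are at least $1$, and
\begin{equation}\label{eq:Formula}
\dFR\big(\sfp_0,(\Sigma,m)\big)^2=2\min_\Xi\sum_{i=1}^d\arcosh^2s_i(K_\Xi).
\end{equation}
The minimizers $\Xi$ correspond bijectively to the minimizing geodesics. The horizontal lift from $I$ of such a geodesic is $e^{s\log T}$, where $T$ has the coordinates $(\Sigma,m,\Xi)$.
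\end{proposition}

\begin{proof}
Every curve $(\Sigma_s,m_s)$ starting at $\sfp_0$ has a unique horizontal lift starting at $I$, obtained by integrating $\zeta=0$. By \eqref{eq:Subm}, a curve in $\mathscr S$ is at least twice as long as its projection, with equality exactly when it is horizontal. Hence
\[
4\,\dFR^2=\min_\Xi\tr[(\log T)^2].
\]
For a minimizer, $e^{s\log T}$ is horizontal and projects to a minimizing geodesic. Conversely, the lift of a minimizing geodesic is a shortest curve in $\mathscr S$ and ends at a minimizer.

It remains to compute the trace. Let $\iota x=(x,0,-x)/\sqrt2$, so that $2\iota\iota^\top=I-J$. The matrix $g=U\Lambda^{1/2}$ satisfies $gJg^\top=J$ and $\iota^\top g\iota=K_\Xi$. Therefore
\[
T=gg^\top=J+2g\iota\iota^\top g^\top,\qquad\iota^\top T\iota=2K_\Xi K_\Xi^\top-I.
\]
The matrix $A=\log T$ maps each eigenspace of $J$ into the other. Thus $\iota^\top T\iota=\cosh\sqrt{\iota^\top A^2\iota}$ and $\tr A^2=2\tr(\iota^\top A^2\iota)$. It follows that $s_i\ge1$ and
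\[
\tr A^2=2\sum_i\arcosh^2(2s_i^2-1)=8\sum_i\arcosh^2s_i .\qedhere
\]
\end{proof}

\subsection{Failure of uniqueness}

\begin{theorem}[Two minimizing geodesics]\label{th:NonUnique}
For every $d\ge2$, there are two Gaussians that are joined by at least two minimizing geodesics for $\dFR$. The same holds for $\calW$.
\end{theorem}

\begin{proof}
First let $d=2$. For large $a$ and $\kappa\in[\frac14,\frac12]$, set
\[
\sigma=a^\kappa,\qquad\Sigma=\diag(\sigma^2,\sigma^{-2}),\qquad m=2\sqrt a\,(\sigma^{1/2},\sigma^{-1/2}).
\]
With $\Xi_{12}=\xi$ and $c=\frac12(\sigma+\sigma^{-1})$, we find
\[
K_\Xi=\begin{pmatrix}a+c&(a+\xi)\sigma\\(a-\xi)/\sigma&a+c\end{pmatrix},\qquad\det K_\Xi=2ac+c^2+\xi^2 .
\]
Let $\Phi(\xi)=\arcosh^2s_1+\arcosh^2s_2$ and $L=\log a$. The larger singular value $s_1$ is comparable to the largest entry, and $s_2=\det K_\Xi/s_1$. Also $\log s\le\arcosh s\le\log(2s)$ for $s\geq1$. Up to errors $O(L)$ that are uniform in $\kappa$, this gives
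\[
\Phi(-a)=2L^2,\qquad\Phi(-a/2)=2(1+\kappa^2)L^2,\qquad\Phi(0)=(1+\kappa)^2L^2 .
\]
Fix $a$ large. Then $\xi=-a/2$ is not a minimizer of $\Phi$ for any $\kappa$.

Let $\Phi_-(\kappa)$ and $\Phi_+(\kappa)$ be the minima of $\Phi$ over $\xi\le-a/2$ and over $\xi\ge-a/2$. Both are attained and continuous in $\kappa$, because $\Phi\to\infty$ as $|\xi|\to\infty$, uniformly in $\kappa$. On the first half-line $s_1s_2\ge a^2/4$, and on the second $s_1\ge a\sigma/2$. Hence
\[
\Phi_-\ge2L^2-O(L),\qquad\Phi_+\ge(1+\kappa)^2L^2-O(L).
\]
At $\kappa=\frac14$, we get $\Phi_+\le\Phi(0)<\Phi_-$, since $\frac{25}{16}<2$. At $\kappa=\frac12$, we get $\Phi_-\le\Phi(-a)<\Phi_+$, since $2<\frac94$. So $\Phi_-=\Phi_+$ for some $\kappa$. Then $\Phi$ has a global minimizer on each side of $-a/2$, and Proposition~\ref{pr:Formula} gives two minimizing geodesics.

For $d>2$, append independent standard Gaussian coordinates. This preserves lengths. Passing to the first two coordinates does not increase lengths, by the monotonicity of the Fisher information. So both curves remain minimizing. The claim for $\calW$ follows from Proposition~\ref{pr:Red}.
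\end{proof}

\section{Absence of a closed form}\label{se:Closed}

\subsection{Statement}

We use the classical notion of solvability by generalized quadratures. From now on, $\sfp=(\Sigma^{-1},\Sigma^{-1}m)$ denotes the $n=d(d+3)/2$ natural parameters. Let $k_0=\C(\sfp)$, which is also the field of rational functions of $(\Sigma,m)$.

\begin{definition}[Liouvillian functions]
Consider fields $k_0\subset k_1\subset\dots\subset k_l$ of meromorphic functions on a complex ball centered at a real point $\sfp_*$, with $k_j=k_{j-1}(z_j)$. Assume that for each $j$ one of the following holds:
\begin{itemize}
\item $z_j$ is algebraic over $k_{j-1}$;
\item all first partial derivatives of $z_j$ lie in $k_{j-1}$;
\item $z_j\neq0$, and all first partial derivatives of $z_j$, divided by $z_j$, lie in $k_{j-1}$.
\end{itemize}
A function is \emph{Liouvillian near $\sfp_*$} if it agrees, for real $\sfp$ near $\sfp_*$, with an element of such a field $k_l$.
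\end{definition}

Each $k_j$ is closed under differentiation. At generic points, the definition covers every finite formula built from eigenvalues, eigenvectors, matrix powers, exponentials and logarithms. It also covers trigonometric and hyperbolic functions, their inverses, the error function and polylogarithms.

\begin{theorem}[No closed form]\label{th:NoClosed}
Let $d\ge2$. The Fisher--Rao distance from a fixed Gaussian, as a function of the other Gaussian, is not Liouvillian near any point. The same holds for $\calW$ restricted to Gaussians.
\end{theorem}

Affine maps and the rescaling in Proposition~\ref{pr:Red} act birationally on the parameters. It therefore suffices to treat $\dFR(\sfp_0,\cdot)$.

\subsection{The eigenvalues along a geodesic}

The horizontal tangent vectors to $\mathscr S$ at $I$ form the $n$-dimensional space $\mathfrak h$ of matrices
\[
A(B,x)=\begin{pmatrix}B&x&0\\x^\top&0&-x^\top\\0&-x&-B\end{pmatrix},\qquad B=B^\top,\quad x\in\R^d .
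\]
A general tangent vector has in addition a skew-symmetric block in the upper right corner, and its transpose in the lower left. Erasing these blocks is the orthogonal projection $\Hor$ onto $\mathfrak h$. On tangent vectors we have $\pr=\pr\circ\Hor$, and $\pr$ is injective on $\mathfrak h$. By \eqref{eq:Subm}, $\pr$ is a Riemannian submersion up to a constant factor. So the exponential map of $\dFR$ at $\sfp_0$ is $\Exp A=\pr e^A$.

We call $A=A(B,x)$ \emph{regular} if three conditions hold:
\begin{itemize}
\item its eigenvalues are simple, written as $0,\pm\vartheta_1,\dots,\pm\vartheta_d$ with $0<\vartheta_1<\dots<\vartheta_d$;
\item the map $\vartheta:\mathfrak h\to\R^d$ is a submersion at $A$;
\item $x$ is a cyclic vector for $B$.
\end{itemize}
The first two hold at $B=\diag(1,\dots,d)$, $x=0$. Each condition is the nonvanishing of a polynomial; for the second, use the map $A\mapsto(\tr A^{2j})_{j\le d}$. So regular matrices are open and dense in $\mathfrak h$.

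The complement of the cut locus of $\sfp_0$ is open and dense. Hence every nonempty open set of Gaussians contains $\Exp O$ for a small ball $O$ of regular matrices with two properties. The map $\Exp$ is an analytic diffeomorphism on $O$, and $\pr e^{sA}$ is the unique minimizing geodesic to $\Exp A$ for $A\in O$. We regard $A$, $\vartheta_i$ and
\[
E_i=e^{\vartheta_i}
\]
as holomorphic functions of $\sfp$ on a small complex ball centered in $\Exp O$.

Let $\Pi_i(A)$ be the spectral projection for $\vartheta_i$ minus the one for $-\vartheta_i$. It is tangent to $\mathscr S$ at $I$. We have
\begin{equation}\label{eq:HF}
A=\sum_i\vartheta_i\Pi_i,\qquad\tr(\Pi_i\Pi_j)=2\delta_{ij},\qquad\mathrm D\vartheta_i(A)[\hat A]=\tfrac12\tr(\Pi_i\hat A).
\end{equation}
The last identity is the Hellmann--Feynman formula, as used in \cite[Sec.\,5.2]{LMTZ}. To move the eigenvalues independently of the eigenvectors, define
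\[
\Psi(A,t)=\pr\exp\Big(\sum_it_i\Pi_i(A)\Big),\qquad A\in O,\quad t\in\R^d .
\]
This is a Laurent polynomial in $e^{t_1},\dots,e^{t_d}$, whose coefficients are rational in $A$ and $\vartheta(A)$. Moreover,
\begin{equation}\label{eq:Ray}
\Exp(sA)=\Psi\big(A,s\vartheta(A)\big).
\end{equation}

\begin{lemma}[Transcendence of the eigenvalues]\label{le:Trans}
Let $d\geq2$.
\begin{enumerate}
\item[(i)] The field $k_0(\vartheta,E)$ has transcendence degree at most $d$ over $k_0$.
\item[(ii)] For $c\in\C^d\setminus\{0\}$, the function $c\cdot\vartheta$ is transcendental over $k_0$.
\item[(iii)] For $q\in\mathbb Z^d\setminus\{0\}$, the function $E^q=e^{q\cdot\vartheta}$ is transcendental over $k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Ray}, $k_0(\vartheta,E)\subset\C(A,\vartheta,E)$. As $\vartheta$ is algebraic over $\C(A)$, this field has transcendence degree at most $n+d$ over $\C$. The field $k_0$ has transcendence degree $n$.

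For (ii) and (iii), call $A\in O$ \emph{generic} if $\vartheta_1(A),\dots,\vartheta_d(A)$ are linearly independent over $\mathbb Q$. Generic matrices are dense, because $\vartheta$ is an open map. For generic $A$, the functions
\[
s\mapsto s^je^{s\,\nu\cdot\vartheta(A)},\qquad j\ge0,\quad\nu\in\mathbb Z^d,
\]
are linearly independent on every interval.

(ii) Suppose that a polynomial $f$ satisfies $f(\Exp A,c\cdot\vartheta(A))=0$ on $O$. Replace $A$ by $sA$ with $s$ near $1$, and use \eqref{eq:Ray}. For generic $A$, linear independence gives
\[
f\big(\Psi(A,t),s\,c\cdot\vartheta(A)\big)=0\quad\text{for all }t\in\R^d,\ s\in\R .
\]
Take $t=\vartheta(A)$. Then $f(\Exp A,\cdot)$ vanishes identically whenever $A$ is generic and $c\cdot\vartheta(A)\ne0$. Such $A$ are dense in $O$, so $f=0$.

(iii) Suppose that $f(\Exp A,e^{q\cdot\vartheta(A)})=0$ on $O$ for a polynomial $f\ne0$. The same argument and continuity give
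\[
f\big(\Psi(A,t),e^{q\cdot t}\big)=0\quad\text{on }O\times\R^d.
\]
So the map $(A,t)\mapsto(\Psi(A,t),q\cdot t)\in\R^{n+1}$ has rank at most $n$ everywhere, since otherwise its image would contain an open set. As $\varepsilon\to0$,
\[
\varepsilon^{-1}\big(\Psi(A,\varepsilon t)-\Psi(A,0)\big)\to\pr\sum_it_i\Pi_i(A)\quad\text{locally in }C^1 .
\]
The bound on the rank survives this limit. Hence
\[
F(A,t)=\Big(\Hor\sum_it_i\Pi_i(A),\ q\cdot t\Big)
\]
also has rank at most $n$ everywhere.

Fix a generic $A$ and put $\Pi=\sum_iq_i\Pi_i(A)$. Let $\hat A\in\mathfrak h$ and $\eta\in\R^d$. By \eqref{eq:HF}, the derivative of $F$ at $(A,\vartheta(A))$ in the direction $(\hat A,\mathrm D\vartheta(A)[\hat A]+\eta)$ is
\[
\Big(\hat A+\Hor\sum_i\eta_i\Pi_i,\ \ \tfrac12\tr(\Pi\hat A)+q\cdot\eta\Big).
\]
The directions with $\eta=0$ already give rank $n$ in the first component. The direction $\eta=q$, $\hat A=-\Hor\Pi$ gives the vector $(0,\frac12|\Pi-\Hor\Pi|^2)$, in the Frobenius norm. This vector must vanish, so $\Pi\in\mathfrak h$.

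Write $A=A(B,x)$ and $\Pi=A(B',x')$. These matrices commute. The upper right block of their commutator is $x'\otimes x-x\otimes x'$. Since $x\ne0$, we get $x'=\lambda x$ for some $\lambda\in\R$. Then $\Pi-\lambda A=A(B'',0)$ commutes with $A$, which gives $B''B=BB''$ and $B''x=0$. As $x$ is cyclic for $B$, we conclude $B''=0$.

Thus $\Pi=\lambda A$, that is, $q=\lambda\vartheta(A)$. For $d\ge2$ this contradicts the rational independence of the $\vartheta_i(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:NoClosed}}

Suppose that $\dFR(\sfp_0,\cdot)$ lies in a Liouvillian tower $k_0\subset\dots\subset k_l$. After passing to a smaller ball, we are in the setting of the previous subsection.

\emph{Step 1: The eigenvalues are Liouvillian.} The final velocity $(\dot\Sigma,\dot m)$ of the minimizing geodesic is the Riemannian gradient of $\frac12\dFR(\sfp_0,\cdot)^2$. Its components therefore lie in $k_l$. Along $T=e^{sA}$ we have $T^{-1}\dot T=A$ and $\zeta=0$. By \eqref{eq:Conj}, $A$ is then similar to a matrix whose entries are rational in $(\Sigma,\dot\Sigma,\dot m)$. So each $\vartheta_i$ is algebraic over $k_l$. We extend the tower, first by the $\vartheta_i$ and then by the $E_i$, and may thus assume that $k_l$ contains them all.

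\emph{Step 2: The first step of the tower that matters.} Let $r_j=\trdeg_{k_j}k_j(\vartheta,E)$. This sequence is nonincreasing and $r_l=0$. By Lemma~\ref{le:Trans}, $1\le r_0\le d$. Take the first $j$ with $r_j<r_0$, and write $k=k_{j-1}$ and $z=z_j$. Then $z$ is transcendental over $k$, and
\begin{equation}\label{eq:Trdeg}
\trdeg_kk(\vartheta,E,z)=1+r_j\le d .
\end{equation}
Since $r_{j-1}=r_0$, every transcendence basis of $k_0(\vartheta,E)$ over $k_0$ stays algebraically independent over $k$. Any transcendental element is part of such a basis. So, by Lemma~\ref{le:Trans},
\begin{equation}\label{eq:Over}
c\cdot\vartheta\ \text{ and }\ E^q\ \text{ are transcendental over }k\quad\text{for all }c\ne0,\ q\ne0 .
\end{equation}

\emph{Step 3: A linear relation.} Either all partial derivatives of $z$ lie in $k$, or all its logarithmic partial derivatives do. In the module of K\"ahler differentials $\Omega_{k_l/k}$, set $\alpha=\dd z$ in the first case and $\alpha=\dd z/z$ in the second. Then $\alpha\neq0$, as $z$ is transcendental over $k$.

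For every partial derivative $\partial$ we also have $\partial E_i/E_i-\partial\vartheta_i=0$. By \eqref{eq:Trdeg} and statement (R1) in Appendix~\ref{se:App}, the $d+1$ forms $\dd E_i/E_i-\dd\vartheta_i$ and $\alpha$ are linearly dependent over $\C$:
\[
\sum_{i=1}^dc_i\frac{\dd E_i}{E_i}-\dd(c\cdot\vartheta)+c_0\,\alpha=0 .
\]
Here $c=(c_1,\dots,c_d)\ne0$, because $\alpha\ne0$.

In the first case, write $c=\sum_\nu b_\nu q_\nu$, where $q_\nu\in\mathbb Z^d\setminus\{0\}$ and the $b_\nu\in\C$ are linearly independent over $\mathbb Q$. The relation becomes
\[
\sum_\nu b_\nu\frac{\dd E^{q_\nu}}{E^{q_\nu}}+\dd(c_0z-c\cdot\vartheta)=0 .
\]
By (R2), each $E^{q_\nu}$ is algebraic over $k$.

In the second case, decompose $(c,c_0)\in\C^{d+1}$ in the same way. The relation becomes
\[
\sum_\nu b_\nu\frac{\dd u_\nu}{u_\nu}-\dd(c\cdot\vartheta)=0,
\]
where the $u_\nu$ are Laurent monomials in $E$ and $z$. By (R2), $c\cdot\vartheta$ is algebraic over $k$.

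Both conclusions contradict \eqref{eq:Over}. \qed

\begin{remark}[Scope]
The assumption $d\ge2$ enters only in the last line of the proof of Lemma~\ref{le:Trans}. For $d=1$, \eqref{eq:Formula} is the classical closed formula. The theorem is consistent with the known formulas on lower-dimensional families, since these contain no open set. It does not exclude representations by infinite series, by definite integrals with parameters, or by a minimization such as \eqref{eq:Formula}.
\end{remark}

\appendix
\section{Two results from differential algebra}\label{se:App}

Let $k\subset k'$ be differential fields, with the same derivations and with $\C$ as their common field of constants. The following statements are Theorem~1 and Proposition~4 of \cite{Ros76}.
\begin{enumerate}
\item[(R1)] Let $u_1,\dots,u_h\in k'\setminus\{0\}$, $v_1,\dots,v_r\in k'$ and $c_{ij}\in\C$. Assume that
\[
\sum_jc_{ij}\frac{\partial u_j}{u_j}+\partial v_i\in k
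\]
for each $i$ and each of the given derivations $\partial$. If $\trdeg_kk(u,v)<r$, then the $r$ elements $\sum_jc_{ij}\,\dd u_j/u_j+\dd v_i$ of $\Omega_{k'/k}$ are linearly dependent over $\C$.
\item[(R2)] Let $b_1,\dots,b_h\in\C$ be linearly independent over $\mathbb Q$, and let $u_j\in k'\setminus\{0\}$ and $v\in k'$. Then $\sum_jb_j\,\dd u_j/u_j+\dd v=0$ in $\Omega_{k'/k}$ if and only if $u_1,\dots,u_h$ and $v$ are all algebraic over $k$.
\end{enumerate}

\footnotesize
\begin{thebibliography}{MMPC24}

\bibitem[AGS05]{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2005.

\bibitem[AtM81]{AM} C.~Atkinson, A.\,F.\,S.~Mitchell. Rao's distance measure. \emph{Sankhy\=a A} 43 (1981).

\bibitem[Bha07]{Bha} R.~Bhatia. \emph{Positive definite matrices}. Princeton University Press, 2007.

\bibitem[Bre91]{Bre} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44 (1991).

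\bibitem[BCDJ08]{BCDJ} M.~Bronstein, R.\,M.~Corless, J.\,H.~Davenport, D.\,J.~Jeffrey. Algebraic properties of the Lambert $W$ function from a result of Rosenlicht and of Liouville. \emph{Integral Transforms Spec. Funct.} 19 (2008).

\bibitem[BE$^*$25]{BEHMS} M.~Burger, M.~Erbar, F.~Hoffmann, D.~Matthes, A.~Schlichting. Covariance-modulated optimal transport and gradient flows. \emph{Arch. Ration. Mech. Anal.} 249 (2025). arXiv:2302.07773.

\bibitem[CaO91]{CO} M.~Calvo, J.\,M.~Oller. An explicit solution of information geodesic equations for the multivariate normal model. \emph{Statist. Decisions} 9 (1991).

\bibitem[CaG03]{CG} E.\,A.~Carlen, W.~Gangbo. Constrained steepest descent in the 2-Wasserstein metric. \emph{Ann. of Math.} 157 (2003).

\bibitem[CJS08]{CJS} G.~Carlier, C.~Jimenez, F.~Santambrogio. Optimal transportation with traffic congestion and Wardrop equilibria. \emph{SIAM J. Control Optim.} 47 (2008).

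\bibitem[EkF26]{EF} I.~Ekren, Q.~Feng. Langevin versus Kalman--Langevin: Fisher-information decay beyond quadratic targets. arXiv:2612.03644, 2026.

\bibitem[Eri87]{Eri} P.\,S.~Eriksen. Geodesics connected with the Fisher metric on the multivariate normal manifold. In \emph{Geometrization of statistical theory}, Lancaster, 1987.

\bibitem[GHLS20]{GHLS} A.~Garbuno-Inigo, F.~Hoffmann, W.~Li, A.\,M.~Stuart. Interacting Langevin diffusions: gradient structure and ensemble Kalman sampler. \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020).

\bibitem[GNR20]{GNR} A.~Garbuno-Inigo, N.~N\"usken, S.~Reich. Affine invariant interacting Langevin dynamics for Bayesian inference. \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020).

\bibitem[Kob23]{Kob} S.~Kobayashi. Geodesics of multivariate normal distributions and a Toda lattice type Lax pair. \emph{Phys. Scr.} 98 (2023).

\bibitem[LMTZ25]{LMTZ} M.~Liero, A.~Mielke, O.~Tse, J.-J.~Zhu. Evolution of Gaussians in the Hellinger-Kantorovich-Boltzmann gradient flow. arXiv:2504.20400, 2025.

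\bibitem[MMPC24]{MMPC} H.\,K.~Miyamoto, F.\,C.\,C.~Meneghetti, J.~Pinele, S.\,I.\,R.~Costa. On closed-form expressions for the Fisher--Rao distance. \emph{Inf. Geom.} 7 (2024).

\bibitem[Nie23]{Nie} F.~Nielsen. A simple approximation method for the Fisher--Rao distance between multivariate normal distributions. \emph{Entropy} 25 (2023).

\bibitem[PSC20]{PSC} J.~Pinele, J.\,E.~Strapasson, S.\,I.\,R.~Costa. The Fisher--Rao distance between multivariate normal distributions: special cases, bounds and applications. \emph{Entropy} 22 (2020).

\bibitem[Rao45]{Rao} C.\,R.~Rao. Information and the accuracy attainable in the estimation of statistical parameters. \emph{Bull. Calcutta Math. Soc.} 37 (1945).

\bibitem[Ros69]{Ros69} M.~Rosenlicht. On the explicit solvability of certain transcendental equations. \emph{Publ. Math. IH\'ES} 36 (1969).

\bibitem[Ros76]{Ros76} M.~Rosenlicht. On Liouville's theory of elementary functions. \emph{Pacific J. Math.} 65 (1976).

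\bibitem[Sko84]{Sko} L.\,T.~Skovgaard. A Riemannian geometry of the multivariate normal model. \emph{Scand. J. Statist.} 11 (1984).

\bibitem[TaC26]{TC} H.\,Y.~Tan, Y.~Chen. Geometric ergodicity of affine invariant ensemble Langevin and its discrete time variants. arXiv:2609.03326, 2026.

\end{thebibliography}
\end{document}
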